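\documentclass{article}
\usepackage[utf8]{inputenc}

\title{A short proof that free metabelian groups are\\ permutation stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dH}{d_{\mathrm{H}}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ishikura's theorem that finitely generated free metabelian groups are permutation stable. Starting from a measure preserving action, we stack copies of it in a finite box and close the box up periodically. The resulting transformations again generate a metabelian group, so they define a new action, and most of its stabilizers are finitely generated. Together with the criterion of Becker, Lubotzky and Thom, this reduces the theorem to the residual finiteness of finitely generated metabelian groups.
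\end{abstract}

\section{Introduction}

A group is permutation stable when its approximate actions on finite sets can be corrected to genuine actions. The purpose of this paper is to give a short proof that free metabelian groups have this property.

\begin{dfn}
For two elements $\sigma,\tau$ of the symmetric group $\Sym(n)$, the \textit{Hamming distance} $\dH(\sigma,\tau)$ is the proportion of points of $\{1,\dots,n\}$ at which $\sigma$ and $\tau$ differ.
\end{dfn}

\begin{dfn}
Maps $\phi_n:G\to\Sym(n)$ $(n\geq 1)$ on a countable group $G$ form an \textit{almost homomorphism} if $\dH(\phi_n(gh),\phi_n(g)\phi_n(h))\to 0$ for all $g,h\in G$. The group $G$ is \textit{permutation stable}, or \textit{P-stable}, if for each almost homomorphism $(\phi_n)$ one can find homomorphisms $\psi_n:G\to\Sym(n)$ with $\dH(\phi_n(g),\psi_n(g))\to 0$ for all $g\in G$.
\end{dfn}

Write $F_d$ for the free group of rank $d$, and $G'$ for the commutator subgroup of a group $G$. The \textit{free metabelian group} of rank $d$ is $F_d/F_d''$. We reprove the following two results of Ishikura.

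\begin{thm}[\cite{I26}]\label{main}
For every finite $d$, the group $F_d/F_d''$ is P-stable.
\end{thm}

\begin{cor}[\cite{I26}]\label{infinite}
The free metabelian group of countably infinite rank is P-stable.
\end{cor}

P-stability was established for finite groups by Glebsky and Rivera \cite{GR09}, and for finitely generated abelian groups by Arzhantseva and P\u{a}unescu \cite{AP15}. Later work on amenable groups rests on the following criterion of Becker, Lubotzky and Thom, whose terms are recalled in Section \ref{prelim}.

\begin{thm}[{\cite[Theorem 1.3]{BLT19}}]\label{blt}
For a finitely generated amenable group, P-stability is equivalent to the co-soficity of all its invariant random subgroups.
\end{thm}

Levit and Lubotzky \cite{LL22} verified this criterion for permutational wreath products of finitely generated abelian groups, and raised the question for free metabelian groups and for finitely generated metabelian groups in general. They approximate one subgroup at a time by finite index subgroups, along a specially built F{\o}lner sequence, and then apply the pointwise ergodic theorem \cite{L01}. Ishikura \cite{I26} extended this method to $G=F_d/F_d''$. His argument requires Bachmuth's presentation \cite{B65} of the module $G'$, a normal form in this module, a division theory for Laurent polynomials, and F{\o}lner sets compatible with all of these. It is the only earlier proof of Theorem \ref{main} that we know.

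We also use Theorem \ref{blt}, but we verify its condition with none of these tools. There are two steps. First, an invariant random subgroup is co-sofic if its image in $G/G'$ has finite index, essentially because only countably many subgroups have such an image (Proposition \ref{large}). Second, every invariant random subgroup is a limit of ones of this kind. To see this, we realize it by a measure preserving action and make some of the generators periodic. The key point is Lemma \ref{metabelian}: the modified generators still generate a metabelian group. Since $G$ is free metabelian, there is no other relation to check.

Several ingredients come from earlier work. The first step adapts the argument of \cite[Theorem 1.4]{BLT19} for groups with countably many subgroups; related finiteness and separability statements appear in \cite[Section 5]{LL22}. The idea of fixing the image in $G/G'$ and enlarging it by high powers of complementary generators is taken from \cite{LL22,I26}. Closing up a tower is the classical way to approximate a measure preserving transformation by a periodic one (see \cite{H56}), and periodic approximation also underlies the work of Levit and Vigdorovich \cite{LV22} on Hilbert--Schmidt stability of metabelian groups. Our contribution is to apply this operation to an action of the whole group $G$, and to let the universal property of $G$ replace the computations in $G'$.

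\medskip
\textbf{Organization of the paper.} Section \ref{prelim} collects definitions and the known results that we use. The first step is carried out in Section \ref{larges}, and the second in Section \ref{mains}, which completes the proof of Theorem \ref{main}. Corollary \ref{infinite} is deduced in Section \ref{infinites}.

\section{Invariant random subgroups}\label{prelim}

Let $G$ be a finitely generated group. Its subgroups form a compact metrizable subspace $\Sub(G)$ of $\{0,1\}^G$, on which $G$ acts by conjugation.

\begin{dfn}[\cite{AGV14,G18}]
An \textit{invariant random subgroup} (\textit{IRS}) of $G$ is a $G$-invariant Borel probability measure on $\Sub(G)$. It has \textit{finite index} if almost every subgroup has finite index in $G$. It is \textit{co-sofic} if it lies in the weak* closure of the set of finite index IRSs.
\end{dfn}

The co-sofic IRSs form a closed convex set. In particular, a countable convex combination of co-sofic IRSs is co-sofic. By the Stone--Weierstrass theorem, weak* convergence can be tested on those functions of $H\in\Sub(G)$ that depend only on the intersection of $H$ with some finite subset of $G$.

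If $G$ acts on a Borel probability space $(X,\lambda)$ preserving $\lambda$, then the distribution of the stabilizer $G_x$ of a $\lambda$-random point $x$ is an IRS. We call it the \textit{stabilizer IRS} of the action.

Apart from Theorem \ref{blt}, we quote three standard results.

\begin{prop}[{\cite[Proposition 13]{AGV14}}]\label{agv}
Every IRS of $G$ is the stabilizer IRS of a measure preserving action of $G$ on a Borel probability space.
\end{prop}

\begin{thm}[Hall \cite{H59}]\label{hall}
Finitely generated metabelian groups are residually finite.
\end{thm}

\begin{prop}[Nielsen; see {\cite[Chapter I, Proposition 4.4]{LS01}}]\label{nielsen}
Every basis of $F_d/F_d'\cong\Z^d$ is the image of a free basis of $F_d$.
\end{prop}

\section{Subgroups with large image in the abelianization}\label{larges}

Let $G$ be a finitely generated metabelian group and set $Q=G/G'$. We write $\overline{g}$ and $\overline{H}$ for the images in $Q$ of an element $g$ and a subgroup $H$.

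\begin{prop}\label{large}
Let $\mu$ be an IRS of $G$ such that $[Q:\overline{H}]<\infty$ for $\mu$-a.e.\ $H$. Then $\mu$ is co-sofic.
\end{prop}

\begin{proof}
Under conjugation, $G'$ is a $\Z[Q]$-module, generated by the commutators of a finite generating set of $G$. Suppose that $[Q:\overline{H}]<\infty$. Then $G'$ is also finitely generated over the ring $\Z[\overline{H}]$, which is Noetherian by Hilbert's basis theorem. So the $\Z[\overline{H}]$-submodule $H\cap G'$ is finitely generated. Its generators, together with lifts to $H$ of finitely many generators of $\overline{H}$, generate the group $H$.

Thus $\mu$ is concentrated on the countable set of finitely generated subgroups. Conjugate subgroups have equal mass, so $\mu$ is a countable convex combination of uniform measures on finite conjugacy classes. We may therefore assume that $\mu$ is the uniform measure on the conjugacy class of a subgroup $H$ whose normalizer $L$ has finite index in $G$.

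The group $L/H$ is finitely generated and metabelian. By Theorem \ref{hall}, there are finite index normal subgroups $K_1\geq K_2\geq\cdots$ of $L$ with intersection $H$. Then $K_n\to H$ in $\Sub(G)$, so the finite index IRSs
\[
\frac{1}{[G:L]}\sum_{gL\in G/L}\delta_{gK_ng^{-1}}
\]
converge to $\mu$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mains}

Let $G=F_d/F_d''$ and $Q=G/G'\cong\Z^d$, and let $\mu$ be an IRS of $G$. Since $G$ is amenable, Theorem \ref{blt} reduces our task to showing that $\mu$ is co-sofic.

The sets $\{H\mid\overline{H}=R\}$, for $R\leq Q$, form a countable partition of $\Sub(G)$ into invariant Borel sets. Hence we may assume that there is one subgroup $R\leq Q$ with $\overline{H}=R$ for $\mu$-a.e.\ $H$. Choose $0\leq k\leq d$ and a basis $s_1,\dots,s_d$ of $Q$ such that $R$ is a finite index subgroup of $\langle s_{k+1},\dots,s_d\rangle$. By Proposition \ref{nielsen}, $G$ has free metabelian generators $a_1,\dots,a_d$ with $\overline{a_i}=s_i$.

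Let $p:G\to\Z^k$ be the homomorphism that sends $a_1,\dots,a_k$ to the standard basis and $a_{k+1},\dots,a_d$ to $0$. Then $H\leq\ker p$ for $\mu$-a.e.\ $H$.

\subsection{Construction of the actions}

By Proposition \ref{agv}, $\mu$ is the stabilizer IRS of a measure preserving action $G\curvearrowright(X,\lambda)$. Let $G$ act on $\Z^k\times X$ by
\[
g(v,x)=(v+p(g),\,gx).
\]
We call the sets $X_v=\{v\}\times X$ \textit{floors}. Fix $n\geq 1$, and give
\[
Y_n=\{1,\dots,n\}^k\times X
\]
the product of the uniform probability measure and $\lambda$. For $1\leq i\leq d$, define $T_i:Y_n\to Y_n$ by
\[
T_iy=a_{i,v}\,y\quad(y\in X_v),\qquad\text{where}\quad
a_{i,v}=
\begin{cases}
a_i^{1-n}&\text{if }i\leq k\text{ and }v_i=n,\\
a_i&\text{otherwise.}
\end{cases}
\]
In words, $T_i$ follows $a_i$, except that a point about to leave the box is sent back along its $a_i$-orbit to the opposite face.

If $i>k$, then $T_i$ preserves every floor. If $i\leq k$, then $T_i$ permutes the floors by shifting $v_i$ cyclically. In both cases $T_i$ is a measure preserving bijection of $Y_n$. Moreover
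\begin{equation}\label{period}
T_i^n=\mathrm{id}\qquad(1\leq i\leq k),
\end{equation}
because in $n$ consecutive steps we apply $a_i$ exactly $n-1$ times and $a_i^{1-n}$ once.

\begin{lem}\label{metabelian}
The group $\Gamma=\langle T_1,\dots,T_d\rangle$ is metabelian.
\end{lem}

\begin{proof}
Every element of $\Gamma$ permutes the floors of $Y_n$ and agrees on each floor with some element of $G$. Let $A\subset\Gamma$ consist of the elements that agree on each floor with some element of $G'$. These preserve every floor, since $p(G')=0$. As $G'$ is an abelian normal subgroup of $G$, it follows that $A$ is an abelian normal subgroup of $\Gamma$.

Let $i\neq j$. The element $a_{i,v}$ depends at most on the $i$-th coordinate of $v$, which $T_j$ does not change, and the same holds with $i$ and $j$ exchanged. So on $X_v$ the maps $T_iT_j$ and $T_jT_i$ agree with $a_{i,v}a_{j,v}$ and $a_{j,v}a_{i,v}$, respectively. In particular they send $X_v$ onto the same floor, and $(T_jT_i)^{-1}T_iT_j$ agrees on $X_v$ with
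\[
(a_{j,v}a_{i,v})^{-1}a_{i,v}a_{j,v}\in G'.
\]
Hence $(T_jT_i)^{-1}T_iT_j\in A$, and $\Gamma/A$ is abelian.
\end{proof}

Since $G$ is free metabelian on $a_1,\dots,a_d$, there is a homomorphism $\rho_n:G\to\Gamma$ with $\rho_n(a_i)=T_i$. This is a measure preserving action of $G$ on $Y_n$. Let $\mu_n$ be its stabilizer IRS.

\subsection{Convergence of the stabilizers}

\begin{lem}\label{convergence}
The IRSs $\mu_n$ converge to $\mu$ in the weak* topology.
\end{lem}

\begin{proof}
Let $E\subset G$ be the ball of radius $r$ with respect to $a_1^{\pm1},\dots,a_d^{\pm1}$, and let $n>2r$. Consider a point $(v,x)$ with $v\in\{r+1,\dots,n-r\}^k$ and $G_x\leq\ker p$. Such points form a subset of $Y_n$ of measure $(1-2r/n)^k$.

By construction, $T_i^{\pm1}y=a_i^{\pm1}y$ whenever both $y$ and $a_i^{\pm1}y$ lie in $Y_n$. When the letters of a word of length at most $r$ are applied to $(v,x)$ one at a time, the point never leaves $Y_n$. Therefore
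\[
\rho_n(g)(v,x)=(v+p(g),\,gx)\qquad(g\in E).
\]
Since $G_x\leq\ker p$, the right-hand side equals $(v,x)$ exactly when $g\in G_x$. So the $\rho_n$-stabilizer of $(v,x)$ and the group $G_x$ have the same intersection with $E$. As $(1-2r/n)^k\to1$ for every $r$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the invariant set
\[
\Omega=\{H\in\Sub(G)\mid R\leq\overline{H}\}.
\]
It is open, because $R$ is finitely generated and so membership in $\Omega$ is witnessed by finitely many elements of $H$. Since $\mu(\Omega)=1$, Lemma \ref{convergence} and the portmanteau theorem give $\mu_n(\Omega)\to1$. Hence the conditional measures $\nu_n=\mu_n(\,\cdot\mid\Omega)$ are IRSs, defined for large $n$, and they also converge to $\mu$.

By (\ref{period}), $\nu_n$-a.e.\ $H$ contains $a_1^n,\dots,a_k^n$. Thus $\overline{H}$ contains $\langle s_1^n,\dots,s_k^n,R\rangle$, which has finite index in $Q$. By Proposition \ref{large}, each $\nu_n$ is co-sofic, and therefore so is $\mu$.
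\end{proof}

\begin{rmk}
For a general finitely generated metabelian group, the maps $T_i$ need not satisfy the defining relations. So this argument does not settle the general question of Levit and Lubotzky.
\end{rmk}

\section{The case of infinite rank}\label{infinites}

For completeness we include Ishikura's deduction of Corollary \ref{infinite} from Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{infinite}]
Let $G$ be free metabelian on $a_1,a_2,\dots$, and let $(\phi_n)$ be an almost homomorphism of $G$. The subgroup $G_d=\langle a_1,\dots,a_d\rangle$ is free metabelian of rank $d$, and killing the other generators defines a retraction $G\to G_d$. Apply Theorem \ref{main} to the restriction of $(\phi_n)$ to $G_d$, and compose with this retraction. We obtain homomorphisms $\psi_{n,d}:G\to\Sym(n)$ such that $\dH(\phi_n(g),\psi_{n,d}(g))\to0$ as $n\to\infty$ for all $g\in G_d$.

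Choose increasing finite sets $E_d\subset G_d$ with union $G$. Then choose $n_1<n_2<\cdots$ such that $\dH(\phi_n(g),\psi_{n,d}(g))<1/d$ for all $g\in E_d$ and $n\geq n_d$. Put $\psi_n=\psi_{n,d}$ for $n_d\leq n<n_{d+1}$, and let $\psi_n$ be trivial for $n<n_1$. Then $\dH(\phi_n(g),\psi_n(g))\to0$ for all $g\in G$.
\end{proof}

\end{document}
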